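\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{On reconstruction and travelling patterns of the $N$-soliton solution
of the discrete KP equation over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N$-soliton solution of the dKP equation over any field is shown to be
determined by its values on a window of $(4N+2)^2$ lattice points, provided
that no two neighbouring values there vanish. The side of the window is optimal
up to a constant factor, and over $\FF_q$ the solution is recovered in expected
polynomial time. This leads to an exact criterion for travelling patterns and to
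the asymptotic distribution of the group of periods for $3\le N=o(q)$. Contrary
to an earlier expectation, over large fields of odd order at least $43/64-o(1)$
of all three-soliton solutions have a nontrivial period.
\end{abstract}

Keywords: integrable systems over finite fields; $N$-soliton solution; discrete
KP equation; inverse problem; character sums.

\section{Introduction}

The algebro-geometric method \cite{Krich} produces solutions of discrete soliton
equations from spectral data, and it works over finite fields as well as over
the complex numbers \cite{DBK,BD-KP}. The passage back from a solution to its
data is another matter. Classical solitons can be identified when they are far
apart. Over a finite field a solution is periodic, its components never
separate, and its values have no size which could be measured.

Bia{\l}ecki and Nimmo \cite{BN} put the $N$-soliton solution of the discrete KP
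(dKP) equation over $\FF_q$ into travelling wave form and used this form to
discuss patterns. They took a period of the solution to be a common period of
its $N$ plane waves. From a count of the resulting congruences they reached
their main conclusion, that for $N>2$ travelling patterns are generally absent.
They also suggested that recovering the parameters from the values is
computationally impractical, so that the solutions might serve for encryption.

Our purpose is to decide these three points. We prove that a window with side
$4N+1$, on which the zeros of the solution are isolated, determines the whole
solution, and that the reconstruction needs only linear algebra and the roots of
one polynomial. For a solution with such a window the periods are exactly the
common periods of the plane waves. Without any hypothesis this is false, since
an $N$-soliton solution with distinct parameters can vanish identically. We then
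find the asymptotic law of the group of periods. In particular, for
$3\le N=o(q)$ the proportion of solutions with no nonzero period modulo $q-1$ is
$\rho_N(q)+o(1)$, where
\begin{equation}\label{eq:rho}
\rho_N(q)=\prod_{\ell\mid q-1,\ \ell\text{ prime}}
(1-\ell^{-N})(1-\ell^{1-N})(1-\ell^{2-N}).
\end{equation}

Among later works on finite fields, Bia{\l}ecki \cite{Bia-Sato} developed a
Sato-like theory which in special cases gives a multisoliton evolution from a
prescribed initial state, and Kanki, Mada and Tokihiro \cite{KMT} obtained
soliton solutions of discrete KdV equations together with their periods. For the
real continuous KP equation, inverse problems were solved by Kodama and Williams
\cite{KW} and by Chakravarty and Kodama \cite{CK}. Their methods read the data
from contour plots, and so depend on the ordering of the real numbers. We know
of no earlier reconstruction theorem from a finite window over an arbitrary
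field, and of no earlier determination of the law of the periods.

The plan is as follows. Section~\ref{sec:wave} collects known facts about the
solution and its wave function, in a form which allows for zeros.
Section~\ref{sec:rec} contains the reconstruction theorem. In
Section~\ref{sec:pat} we derive the law of the periods and give examples. The
outcome is that, over fields of odd order, travelling patterns occur with
probability bounded away from zero for each fixed $N$. They do disappear when
$N\to\infty$ with $N=o(q)$.

\section{The $N$-soliton solution and its wave function}\label{sec:wave}

Let $\FF$ be any field and let $A_1,A_2,A_3\in\FF$ be distinct. We write
$e_1,e_2,e_3$ for the standard basis of $\ZZ^3$ and put $e_0=0$. The dKP
equation with vacuum $\tau\equiv1$ is
\begin{multline}\label{eq:dKP}
(A_2-A_3)\tau(n+e_1)\tau(n+e_2+e_3)-(A_1-A_3)\tau(n+e_2)\tau(n+e_1+e_3)\\
+(A_1-A_2)\tau(n+e_3)\tau(n+e_1+e_2)=0.
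\end{multline}
Let $N\ge1$. Take $2N$ distinct elements $D_j,E_j$ of
$\FF\setminus\{A_1,A_2,A_3\}$ and phases $c_j\in\FF^*$, $j=1,\dots,N$. Put
\[
w_n(t)=\prod_{k=1}^3(t-A_k)^{n_k},\qquad
x_j(n)=\frac{w_n(E_j)}{w_n(D_j)},\qquad
a_{ij}=\frac{(D_i-D_j)(E_i-E_j)}{(D_i-E_j)(E_i-D_j)}.
\]
The $N$-soliton solution in travelling wave form \cite[Theorem 2]{BN} is
\begin{equation}\label{eq:tau}
\tau(n)=\sum_{J\subset\{1,\dots,N\}}(-1)^{\#J}
\prod_{i,j\in J;\ i<j}a_{ij}\ \prod_{j\in J}c_jx_j(n).
\end{equation}
(The arXiv version of \cite{BN} prints $a_{ij}$ with the opposite sign. The sign
used here is the one required by \eqref{eq:Delta} below.) We write
$\tau'\simeq\tau$ on a set if $\tau'(n)=\delta\alpha^n\tau(n)$ there, where
$\alpha^n=\alpha_1^{n_1}\alpha_2^{n_2}\alpha_3^{n_3}$ and
$\delta,\alpha_k\in\FF^*$. We call $\delta\alpha^n$ a gauge factor.

Define linear functionals and a polynomial by
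\[
L_j(f)=f(D_j)-\gamma_jf(E_j),\qquad
\gamma_j=c_j\prod_{i\ne j}\frac{D_j-D_i}{E_j-D_i},\qquad
\Pi(t)=\prod_{j=1}^N(t-D_j)(t-E_j).
\]
By multilinearity, the following determinant is a sum of $2^N$ multiples of
Vandermonde determinants, in which $E_j$ replaces $D_j$ for $j\in J$. Evaluating
them gives
\begin{equation}\label{eq:Delta}
\Delta(n):=\det\bigl[L_j(t^{i-1}w_n)\bigr]_{i,j=1}^N
=\tau(n)\prod_{i<j}(D_j-D_i)\prod_jw_n(D_j).
\end{equation}
Thus $\Delta\simeq\tau$. By the \emph{spectral data} of the solution we mean the
unordered set of triples $(D_j,E_j,\gamma_j)$, where $(D,E,\gamma)$ is
identified with $(E,D,\gamma^{-1})$. Reordering or reversing triples multiplies
$\Delta$ by a nonzero constant, so the spectral data determine $\tau$ up to a
gauge factor. Translation of $\tau$ by $v\in\ZZ^3$ replaces $\gamma_j$ by
$\gamma_jx_j(v)$.

For $n\in\ZZ^3$ and $d\ge-1$ consider the spaces
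\[
B(n;d)=\{w_nf:\ f\in\FF[t],\ \deg f<N+d\},\qquad
W(n;d)=B(n;d)\cap\bigcap_j\ker L_j .
\]
Then $\dim W(n;d)\ge d$, and $W(n;0)=0$ exactly when $\tau(n)\ne0$. For $d\ge1$
and distinct $i,j\in\{0,1,2,3\}$ we have $W(n+e_i;d-1)\subset W(n;d)$ and
\begin{equation}\label{eq:cap}
W(n+e_i;d-1)\cap W(n+e_j;d-1)=W(n+e_i+e_j;d-2),
\end{equation}
because the same relations hold for the spaces $B$.

Let $P_n(t)$ be the determinant of order $N+1$ whose $j$th row is
$(L_j(w_n),\dots,L_j(t^Nw_n))$ for $j\le N$, and whose last row is
$(1,t,\dots,t^N)$. The wave function is $\Psi_n=w_nP_n\in W(n;1)$. It satisfies
the usual linear problem (compare \cite[Proposition 1]{BD-KP}), which we need
without denominators.

\begin{Lem}\label{lem:lin}
The coefficient of $t^N$ in $P_n$ is $\Delta(n)$, and
$P_n(A_k)=(-1)^N\Delta(n+e_k)$. For distinct $i,j\in\{1,2,3\}$,
\begin{equation}\label{eq:lin}
\Delta(n+e_j)\Psi_{n+e_i}-\Delta(n+e_i)\Psi_{n+e_j}
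=(A_j-A_i)\Delta(n+e_i+e_j)\Psi_n .
\end{equation}
\end{Lem}

\begin{proof}
The first claim follows by expansion along the last row. For the second, use
column operations to replace $1,t,\dots,t^N$ by
$1,(t-A_k),\dots,t^{N-1}(t-A_k)$. By the first claim, the difference of the two
sides of \eqref{eq:lin} lies in $W(n;1)$. By the second, its quotient by $w_n$
vanishes at $A_j$. So the difference lies in $W(n+e_j;0)$, and it is zero if
$\Delta(n+e_j)\ne0$. This condition holds when $\gamma_1,\dots,\gamma_N$ are
indeterminates. Since \eqref{eq:lin} is polynomial in them, it holds for all
their values.
\end{proof}

\section{Reconstruction of the $N$-soliton solution from a window}
\label{sec:rec}

Write $|n|=n_1+n_2+n_3$. A \emph{window} of side $M$ is a translate of
\[
\Omega_M=\{n\in\ZZ^3:\ n_1,n_2\ge0,\ n_3\in\{0,1\},\ |n|\le M\}.
\]
It consists of two triangles in consecutive layers and has $(M+1)^2$ points. Two
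points are \emph{neighbours} if they differ by $e_i-e_j$ for distinct
$i,j\in\{0,1,2,3\}$. We call $\tau$ \emph{regular} on a window if it does not
vanish at two neighbouring points of that window.

We shall show that on a large regular window \eqref{eq:lin} has, up to a
constant, only one solution of the same degree as the wave function. Any other
solution defines a linear map which respects degrees and orders of vanishing at
$A_1$ and $A_2$, and such a map turns out to be scalar.

To cover all characteristics we use the Hasse derivatives, defined for
$u\in\FF(t)$ by $u(t+z)=\sum_i\partial^{(i)}u(t)\,z^i$. The degree of $u$ is
that of its numerator minus that of its denominator. The operator
$\partial^{(i)}$ creates no new finite poles, lowers the order at a finite point
by at most $i$, and lowers the degree by at least $i$. The first lemma rests on
the familiar fact that a linear map on polynomials of bounded degree is a
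differential operator (see e.g.\ \cite{GKM}).

\begin{Lem}\label{lem:op}
Let $h\ge0$ and let $S$ be a linear map from the polynomials of degree at most
$r$ to $\FF[t]$. Suppose that, for all $g$,
\begin{equation}\label{eq:S}
\deg Sg\le\deg g+h,\qquad \ord_{A_k}Sg\ge\ord_{A_k}g\quad(k=1,2).
\end{equation}
Then $S=\sum_{i=0}^hb_i\partial^{(i)}$, where $b_i$ is a polynomial of degree at
most $i+h$ divisible by $(t-A_1)^i(t-A_2)^i$. This operator satisfies
\eqref{eq:S} on all of $\FF(t)$. If $h=0$, it is a scalar.
\end{Lem}

\begin{proof}
Let $\hat S$ be the $\FF[t]$-linear map on polynomials of degree at most $r$ in
a second variable $s$ given by $\hat S(s^a)=S(t^a)$. Put $b_i=\hat S((s-t)^i)$
for $i\le r$, and $b_i=0$ for $i>r$. Applying $\hat S$ to Taylor's formula
$g(s)=\sum_i\partial^{(i)}g(t)(s-t)^i$ gives $S=\sum_ib_i\partial^{(i)}$. For
$i\le r$ and $k=1,2$ we have
\[
b_i=\sum_{a=0}^i\binom ia(A_k-t)^{i-a}\,S\bigl((t-A_k)^a\bigr).
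\]
Hence $\deg b_i\le i+h$ and $(t-A_k)^i$ divides $b_i$. If $b_i\ne0$, then
$2i\le i+h$, that is $i\le h$. The remaining claims follow from the properties
of $\partial^{(i)}$ listed above.
\end{proof}

\begin{Lem}\label{lem:scalar}
Let $M\ge4N+1$ and $V=W(0;M)$. Let $T:V\to\FF[t]$ be a linear map such that, for
all $f\in V$,
\begin{equation}\label{eq:T}
\deg Tf\le\max(\deg f,N),\qquad
\ord_{A_k}Tf\ge\min(\ord_{A_k}f,M-1)\quad(k=1,2).
\end{equation}
Then $T$ is a scalar.
\end{Lem}

\begin{proof}
If $\deg g\le M-N-1$, then $\Pi g\in V$. The map $Sg=T(\Pi g)$ satisfies
\eqref{eq:S} with $h=2N$. By Lemma~\ref{lem:op} it extends to $\FF(t)$ as a
differential operator of order at most $2N$ with polynomial coefficients. For
$f\in V$ the rational function
\[
R(f)=Tf-S(f/\Pi)
\]
depends only on the class of $f$ modulo $\Pi$. We claim that $R=0$.

Let $f_j$ be the polynomial of degree less than $2N$ which equals $\gamma_j$ at
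$D_j$, equals $1$ at $E_j$, and vanishes at the other roots of $\Pi$. The $f_j$
span $V$ modulo multiples of $\Pi$, and
\begin{equation}\label{eq:pf}
\frac{f_j}{\Pi}=\frac{\beta_j}{t-D_j}+\frac{\beta'_j}{t-E_j},\qquad
\beta_j\beta_j'\ne0 .
\end{equation}
So $R(f_j)$ has finite poles only at $D_j$ and $E_j$, each of order at most
$2N+1$. Also $\deg R(f_j)\le2N-1$, by \eqref{eq:S} and \eqref{eq:T}. Therefore
\begin{equation}\label{eq:num}
(t-D_j)^{2N+1}(t-E_j)^{2N+1}R(f_j)
\end{equation}
is a polynomial of degree at most $6N+1$.

Now let $k=1$ or $2$. Since $\Pi(A_k)\ne0$, the polynomial $f_j$ is congruent
modulo $\Pi$ to $(t-A_k)^{M-N}u$ for some polynomial $u$ of degree less than
$2N$. This representative lies in $V$. Using it to compute $R(f_j)$, we find
$\ord_{A_k}R(f_j)\ge M-N\ge3N+1$. Thus \eqref{eq:num} has at least $6N+2$ zeros
counted with multiplicity, so it vanishes. This proves the claim.

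It follows that $S(f_j/\Pi)=Tf_j$ is a polynomial. The images under $S$ of the
two terms in \eqref{eq:pf} have no finite pole in common, so each of them is a
polynomial. By partial fractions, $S(g/\Pi)$ is then a polynomial for
\emph{every} $g\in\FF[t]$. The map $g\mapsto S(g/\Pi)$ extends $T$ and satisfies
\eqref{eq:S} with $h=0$. By Lemma~\ref{lem:op}, with $r=N+M-1$, it acts on $V$
as a scalar.
\end{proof}

The next lemma constructs $T$. When $\tau$ has no zeros, it reflects the
description of a generic triple of flags by a triangular array of determinants,
due to Fock and Goncharov \cite{FG}. The second layer of the window is there to
deal with zeros.

\begin{Lem}\label{lem:glue}
Let $M\ge2$ and let $\tau$ be regular on $\Omega_M$. Then the $\Psi_n$,
$n\in\Omega_{M-1}$, are nonzero and span $V=W(0;M)$. Suppose that elements
$\Phi_n\in B(n;1)$, $n\in\Omega_{M-1}$, satisfy \eqref{eq:lin} in place of the
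$\Psi_n$ whenever $n$ and $n+e_i+e_j$ lie in $\Omega_M$. Then there is a linear
map $T:V\to\FF[t]$ which satisfies \eqref{eq:T} and sends each $\Psi_n$ to
$\Phi_n$.
\end{Lem}

\begin{proof}
Call $(n;d)$ admissible if $n\in\Omega_M$, $d\ge1$ and $|n|+d\le M$. For such a
pair one of $\tau(n)$, $\tau(n+e_1)$ is nonzero, so $\Psi_n\ne0$ by
Lemma~\ref{lem:lin}. Moreover $W(n;0)$ and $W(n+e_1;0)$ have codimension at most
$d$ in $W(n;d)$, and one of them is zero. Hence $\dim W(n;d)=d$. With
\eqref{eq:cap} this gives
\begin{equation}\label{eq:sum}
W(n;d)=W(n+e_1;d-1)+W(n+e_2;d-1)\qquad(d\ge3).
\end{equation}

We first define $T_{n,2}:W(n;2)\to B(n;2)$ for admissible $(n;2)$ in either
layer. Choose $i\in\{1,2\}$ with $\tau(n+e_i)\ne0$. By \eqref{eq:cap}, $\Psi_n$
and $\Psi_{n+e_i}$ form a basis of $W(n;2)$. Send them to $\Phi_n$ and
$\Phi_{n+e_i}$. Equation \eqref{eq:lin} can be solved for the term with index
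$n+e_j$, and so
\begin{equation}\label{eq:T2}
T_{n,2}\Psi_{n+e_j}=\Phi_{n+e_j}\quad
\text{for $j=0,1,2$, and also for $j=3$ if $n_3=0$.}
\end{equation}
These bases, together with \eqref{eq:sum}, show that the $\Psi_n$ span $V$.

Next, for admissible $(n;d)$ with $n_3=0$ and $d\ge3$, we construct by induction
maps $T_{n,d}:W(n;d)\to B(n;d)$ which restrict to $T_{n+e_i,d-1}$ for $i=0,1,2$.

Let $d=3$. The space $W(n;3)$ contains four planes $H_i=W(n+e_i;2)$,
$i=0,1,2,3$. The line $H_{ij}=H_i\cap H_j$ is spanned by $\Psi_{n+e_i+e_j}$, and
by \eqref{eq:T2} the maps already defined on $H_i$ and $H_j$ agree on it. So the
maps on $H_1$ and $H_2$ have a common extension $T_{n,3}$ to $H_1+H_2=W(n;3)$.
We must check its restriction to $H_0$. For distinct $i,j,k$, formula
\eqref{eq:cap} shows that
\[
H_i=H_{ij}+H_{ik}\quad\text{if}\quad\tau(n+e_i+e_j+e_k)\ne0 .
\]
If $\tau(n+e_1+e_2)\ne0$, then $H_0=H_{01}+H_{02}$ and we are done. Otherwise
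$\tau$ is nonzero at the neighbours $n+e_1+e_2+e_3$ and $n+e_1+e_3$ of this
point. The first gives $H_3=H_{13}+H_{23}$, so $T_{n,3}$ agrees with the given
map on $H_3$, and in particular on $H_{03}$. The second gives
$H_0=H_{01}+H_{03}$, and again we are done.

Let $d\ge4$. The maps $T_{n+e_1,d-1}$ and $T_{n+e_2,d-1}$ both restrict to
$T_{n+e_1+e_2,d-2}$ on the intersection of their domains. By \eqref{eq:sum} they
define $T_{n,d}$. For $i=1,2$, both $T_{n,d}$ and $T_{n,d-1}$ restrict to
$T_{n+e_i,d-2}$. By \eqref{eq:sum} for $d-1$, they agree on $W(n;d-1)$.

Put $T=T_{0,M}$. It restricts to every $T_{n,d}$ with $n_3=0$, so \eqref{eq:T2}
gives $T\Psi_n=\Phi_n$ throughout $\Omega_{M-1}$. Also $TW(n;d)\subset B(n;d)$
for all admissible pairs with $n_3=0$. The pairs $(0;d)$ give the first
inequality in \eqref{eq:T}, and the pairs $(ae_k;M-a)$, $0\le a\le M-1$, give
the second.
\end{proof}

\begin{Th}\label{th:rec}
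Let $\tau$ be an $N$-soliton solution \eqref{eq:tau} over any field, regular on
a window $\Omega$ of side $M\ge4N+1$.
\begin{enumerate}
\item[(i)] Given the $A_k$ and the values on $\Omega$ of any $\sigma\simeq\tau$,
one can compute $N$, the spectral data and the gauge factor relating $\sigma$ to
$\Delta$. This takes a number of field operations polynomial in $M$, together
with finding the roots of one polynomial of degree $2N$.
\item[(ii)] Let $\tau'$ be an $N'$-soliton solution with the same $A_k$ and with
$4N'+1\le M$. If $\tau'\simeq\tau$ on $\Omega$, then $N'=N$ and the spectral
data coincide. If $\tau'=\tau$ on $\Omega$, then $\tau'=\tau$ on $\ZZ^3$.
\item[(iii)] For $v\in\ZZ^3$ the following are equivalent:
$\tau(\cdot+v)\simeq\tau$ on $\Omega$; $\tau(\cdot+v)=\tau$ on $\ZZ^3$;
$x_j(v)=1$ for all $j$.
\end{enumerate}
\end{Th}

Part (iii) says that the pattern seen in one such window reappears only at its
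translates by true periods. Over $\FF_q$, roots of polynomials can be found by a
randomized algorithm in expected time polynomial in the degree and in $\log q$
\cite{Rabin}. Hence (i) takes expected time polynomial in $M$ and $\log q$. No
discrete logarithms are needed.

\begin{proof}
After a translation we may assume that $\Omega=\Omega_M$. Write
$\sigma(n)=\delta\alpha^n\Delta(n)$. For $d=0,1,2,\dots$ consider the equations
\begin{equation}\label{eq:sys}
\sigma(n+e_j)(t-A_i)Q_{n+e_i}-\sigma(n+e_i)(t-A_j)Q_{n+e_j}
=(A_j-A_i)\sigma(n+e_i+e_j)Q_n
\end{equation}
for unknown polynomials $Q_n$, $n\in\Omega_{M-1}$, of degree at most $d$. Here
$1\le i<j\le3$, and $n$ and $n+e_i+e_j$ lie in $\Omega_M$. This is a homogeneous
linear system with known coefficients and $O(M^2(d+1))$ scalar unknowns and
equations. It says precisely that $\Phi_n=\alpha^{-n}w_nQ_n$ satisfies
\eqref{eq:lin}. By Lemmas~\ref{lem:lin}, \ref{lem:scalar} and \ref{lem:glue},
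its solutions for $d=N$ are exactly
\begin{equation}\label{eq:Q}
Q_n=\lambda\alpha^nP_n,\qquad\lambda\in\FF .
\end{equation}
One of $P_0$, $P_{e_1}$ has degree $N$. So $N$ is the least $d$ for which
\eqref{eq:sys} has a nonzero solution. Find such a solution by Gaussian
elimination. By Lemma~\ref{lem:glue}, the polynomials $w_nQ_n$ span $V=W(0;M)$.

If $f$ and $tf$ both lie in $V$, then $f(D_j)=\gamma_jf(E_j)$ and
$D_jf(D_j)=\gamma_jE_jf(E_j)$, whence $f(D_j)=f(E_j)=0$. So $\Pi$ is the only
monic $f$ of degree $2N$ with $f,tf\in V$, and it too is found by linear
algebra. Compute its roots. The polynomials $f_j$ from the proof of
Lemma~\ref{lem:scalar} show that evaluations at two distinct roots are
proportional on $V$ exactly when these roots form a pair $\{D_j,E_j\}$. The
ratio of the evaluations at $D_j$ and $E_j$ is $\gamma_j$. This gives the
spectral data, and hence $\Delta$ and all $P_n$ up to one common constant.
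Finally, \eqref{eq:Q} for $n=0,e_1,e_2,e_3$ gives $\alpha$, and one nonzero
value of $\sigma$ gives $\delta$. This proves (i).

In (ii), $\tau'$ has the same zeros on $\Omega$ as $\tau$, so it is regular
there. The procedure above, run on the values of $\tau$, therefore returns the
spectral data of both solutions. If $\tau'=\tau$ on $\Omega$, it returns the
gauge factor of both as well.

For (iii), recall that $\tau(\cdot+v)$ has the triples
$(D_j,E_j,\gamma_jx_j(v))$. By (ii), the first condition implies the third. By
\eqref{eq:tau} the third implies the second, which implies the first.
\end{proof}

\noindent{\bf Remark.} If $\tau$ has no zeros in the lower layer of the window,
the argument recovers the spectral data without using the upper layer. A single
triangle in a coordinate plane then suffices. Since the field is arbitrary, the
theorem also applies to the breather type solutions of \cite{DBK,BD-KP}, by
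working over the extension which contains their parameters.

\medskip
\noindent{\bf Remark.} In \cite{BN} the phases are expressed through further
points $C_1,\dots,C_N$. In our notation the expression reads
$\gamma_j=C(D_j)/C(E_j)$, where $C(t)=\prod_i(t-C_i)$. Thus $C\in W(0;1)$. If
$P_0\ne0$, for instance if $\tau(0)\ne0$, this space is a line, and the $C_i$
are recovered as the roots of $P_0$.

\section{Pattern structures over a finite field}\label{sec:pat}

From now on $\FF=\FF_q$, so that $2N\le q-3$. A window of side $4N+1$ can be
expected to contain zeros once $N$ is larger than about $\sqrt q$. Neighbouring
zeros are much rarer. The proof below uses an elementary form of Weil's
decomposition of the intersection of a theta divisor with its translate by a
difference of two points (see \cite{Mum}).

\begin{Lem}\label{lem:reg}
Fix all $D_j$ and $E_j$, and let the $c_j$ be independent and uniform in
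$\FF^*$. Then $\tau$ fails to be regular on a given window of side $4N+1$ with
probability at most
\[
\frac{108\,(2N+1)^2}{q(q-1)} .
\]
\end{Lem}

\begin{proof}
The $\gamma_j$ are independent and uniform in $\FF^*$, and remain so after a
translation of $\tau$. We first bound the probability that $W(0;-1)\ne0$. For a
nonzero polynomial $f$ of degree less than $N-1$, let $J$ be the set of $j$ with
$f(D_j)=f(E_j)=0$. At most $q^{N-1-2\#J}$ such polynomials have a given $J$.
Each of them lies in $W(0;-1)$ with probability at most $(q-1)^{\#J-N}$. The
expected number of nonzero elements of $W(0;-1)$ is therefore at most
\[
\sum_Jq^{N-1-2\#J}(q-1)^{\#J-N}
=\frac1q\Bigl(\frac q{q-1}+\frac1q\Bigr)^N
\le\frac1q\exp\frac{2N}{q-1}<\frac3q .
\]
A nonzero space has at least $q-1$ nonzero elements. Hence, for every $n$,
\begin{equation}\label{eq:first}
\PP\bigl(W(n;-1)\ne0\bigr)\le\frac3{q(q-1)} .
\end{equation}

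The same bound holds for the event $\dim W(n;1)\ge2$. To see this, take $n=0$.
On this event some nontrivial combination $\sum_j\lambda_jL_j$ vanishes on
$1,t,\dots,t^N$. Define a nonzero polynomial $u$ by
\[
\frac{u(t)}{\Pi(t)}=\sum_j\lambda_j
\Bigl(\frac1{t-D_j}-\frac{\gamma_j}{t-E_j}\Bigr).
\]
Expansion at infinity gives $\deg u<N-1$. Comparison of residues gives
$u(D_j)=\gamma_j^*u(E_j)$, where $\gamma_j^*=-\Pi'(D_j)/(\gamma_j\Pi'(E_j))$.
The $\gamma_j^*$ are again independent and uniform, so \eqref{eq:first} applies.

Suppose that $\tau$ vanishes at the neighbours $n+e_i$ and $n+e_j$. Then
$W(n+e_i;0)$ and $W(n+e_j;0)$ are nonzero subspaces of $W(n;1)$. Either
$\dim W(n;1)\ge2$, or they coincide and $W(n+e_i+e_j;-1)\ne0$ by \eqref{eq:cap}.
So this has probability at most $6/(q(q-1))$. The window has $(4N+2)^2$ points,
each with at most nine neighbours in it, and so has at most $18(2N+1)^2$
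neighbouring pairs.
\end{proof}

Put $m=q-1$. The solution \eqref{eq:tau} is a function on the cube
$G=(\ZZ/m)^3$. Its travelling patterns are described by the group
\[
\Per\tau=\{v\in G:\ \tau(n+v)=\tau(n)\text{ for all }n\}.
\]
Fix a generator $g$ of $\FF^*$ and define wave vectors $p_j\in G$ by
$x_j(n)=g^{p_j\cdot n}$. The group of common periods of the plane waves is
\[
K=\{v\in G:\ p_j\cdot v=0\text{ for all }j\}\subset\Per\tau .
\]
By a \emph{random} $N$-soliton solution we mean one whose parameters
$(D_j,E_j,c_j)_{j\le N}$ are uniform among all those allowed in
Section~\ref{sec:wave}, the $A_k$ being fixed. For comparison, let
$K^0\subset G$ be the kernel of a uniformly random $N\times3$ matrix over
$\ZZ/m$.

\begin{Th}\label{th:law}
Let $\varepsilon>0$ and $3\le N\le(q-3)/2$. For a random $N$-soliton solution
over $\FF_q$ and every family $\mathcal A$ of subgroups of $G$,
\begin{align}
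\PP(K\in\mathcal A)&=\PP(K^0\in\mathcal A)+O(q^{-2/5+\varepsilon}),
\label{eq:lawK}\\
\PP(\Per\tau\in\mathcal A)&=\PP(K^0\in\mathcal A)
+O(q^{-2/5+\varepsilon}+N^2q^{-2}).\label{eq:lawP}
\end{align}
The implied constants depend only on $\varepsilon$. For a subgroup $H$ of $G$,
\begin{equation}\label{eq:K0}
\PP(K^0=H)=(\#H)^{-N}\prod_{\ell\mid m,\ \ell\ \mathrm{prime}}\
\prod_{i=0}^{r_\ell-1}(1-\ell^{\,i-N}),
\end{equation}
where $r_\ell$ is the $\ell$-rank of $G/H$. In particular, with $\rho_N$ as in
\eqref{eq:rho},
\[
\PP(\Per\tau=0)=\rho_N(q)+O(q^{-2/5+\varepsilon}+N^2q^{-2}).
\]
\end{Th}

The wave vectors themselves are far from uniform, since each takes fewer than
$q^2$ of the $m^3$ possible values. They are, however, nearly uniform modulo
small divisors of $m$, and large divisors rarely affect the kernel.

\begin{proof}
A matrix has kernel $H$ exactly when its rows lie in the annihilator of $H$ and
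generate it. This annihilator is isomorphic to $G/H$. The rows lie in it with
probability $(\#H)^{-N}$, and they generate it exactly when they span its
quotient modulo each prime $\ell$. These quotients are independent and have
dimensions $r_\ell$, which gives \eqref{eq:K0}. By Theorem~\ref{th:rec}(iii) and
Lemma~\ref{lem:reg}, $\Per\tau=K$ with probability $1-O(N^2q^{-2})$. It remains
to prove \eqref{eq:lawK}.

Consider first one soliton. Let $\nu$ be the law of its wave vector $p$, and let
$\chi$ be the character of $\FF^*$ with $\chi(g)=\exp(2\pi i/m)$. The Fourier
coefficients of $\nu$ are
\[
\hat\nu(v)=\EE\,\chi\Bigl(\frac{w_v(E)}{w_v(D)}\Bigr)
=\frac{|s_v|^2-(q-3)}{(q-3)(q-4)},\qquad
s_v=\sum_{t\ne A_1,A_2,A_3}\chi(w_v(t)).
\]
We use Weil's bound \cite[Theorem 5.41]{LN}: if $\chi$ has order $m>1$, and a
monic $f\in\FF[t]$ with $a\ge1$ distinct roots is not an $m$th power, then
$|\sum_{t\in\FF}\chi(f(t))|\le(a-1)\sqrt q$. For $v\ne0$ take representatives
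$0\le v_k<m$ and $f=w_v$. We obtain $|s_v|\le(a-1)\sqrt q+3-a\le2\sqrt q$. So
there is an absolute constant $\kappa$ such that
\begin{equation}\label{eq:four}
|\hat\nu(v)|\le\kappa/q\qquad(v\ne0).
\end{equation}
Let $d$ divide $m$. By \eqref{eq:four}, Parseval's identity and the
Cauchy--Schwarz inequality, the law of $p$ modulo $d$ is within total variation
distance $\kappa d^{3/2}/q$ of the uniform law on $(\ZZ/d)^3$. Also, if $v$ has
order $d$, then
\begin{equation}\label{eq:one}
\PP(p\cdot v=0)=\frac1d\sum_{k=0}^{d-1}\hat\nu(kv)\le\frac{1+\kappa}{d}.
\end{equation}

Now let $K'$ be the common kernel of $N$ \emph{independent} vectors with law
$\nu$. For a subgroup $H$ write $H[d]=\{v\in H:dv=0\}$. With the M\"obius
function $\mu$, put
\[
Y_d(H)=\sum_{b\mid d}\mu(b)\,\mathbf 1_{\mathcal A}(H[d/b]),
\qquad\text{so that}\qquad
\mathbf 1_{\mathcal A}(H)=\sum_{d\mid m}Y_d(H).
\]
We have $|Y_d|\le2^{\omega(d)}$, where $\omega(d)$ is the number of primes
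dividing $d$. We estimate $\theta_d=|\EE Y_d(K')-\EE Y_d(K^0)|$ in two ways.

First, $K'[d]$ and $K^0[d]$ depend only on the rows modulo $d$. Hence
$\theta_d=O(2^{\omega(d)}Nd^{3/2}/q)$.

Second, $Y_d(H)=0$ unless $H$ has an element of order $d$. Indeed, if there is
no such element, then $H[d]=H[d/\ell]$ for some prime $\ell\mid d$. For
$b\mid d$ prime to $\ell$ it follows that $H[d/b]=H[d/(b\ell)]$, so the terms of
$Y_d$ cancel in pairs. The number of cyclic subgroups of order $d$ in $G$ is at
most $d^3/\varphi(d)\le2^{\omega(d)}d^2$. By \eqref{eq:one}, applied to three
rows, each of them lies in $K'$ with probability $O(d^{-3})$. The same is true
for $K^0$. Hence $\theta_d=O(4^{\omega(d)}/d)$.

Since $\min(x,y)\le x^{2/5}y^{3/5}$, the two estimates give
$\theta_d=O(4^{\omega(d)}(N/q)^{2/5})$. By the divisor bound,
$\sum_{d\mid m}4^{\omega(d)}=O(q^{\varepsilon/2})$. The law of $K$ is that of
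$K'$ conditioned on all $2N$ points being distinct, an event of probability
$1-O(N^2/q)$. Thus
\[
|\PP(K\in\mathcal A)-\PP(K^0\in\mathcal A)|
=O\bigl(q^{\varepsilon/2}(N/q)^{2/5}+N^2/q\bigr).
\]
This proves \eqref{eq:lawK} for $N\le N_0=\lceil\log_2q\rceil$. For $N>N_0$,
each of $K$ and $K^0$ is contained in the kernel of its first $N_0$ rows. Since
$\rho_{N_0}(q)=1-O(1/q)$, both groups are zero with probability
$1-O(q^{-2/5+\varepsilon})$, and \eqref{eq:lawK} follows in this case too.
\end{proof}

For odd $q$ the prime $2$ occurs in \eqref{eq:rho}, so
$\rho_N(q)\le1-2^{2-N}$. For $N\ge4$ and every $q$, in terms of the Riemann zeta
function,
\[
\rho_N(q)\ge\frac1{\zeta(N)\zeta(N-1)\zeta(N-2)}=1-O(2^{-N}).
\]
Consequently, as $q\to\infty$ through odd values with $3\le N=o(q)$, travelling
patterns are absent with probability tending to one \emph{if and only if}
$N\to\infty$.

\medskip
\noindent{\bf Remark.} The threshold $N=3$ of \cite{BN} is correct for common
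periods of large order. For $N\le2$ the Smith normal form shows that $K$ always
has an element of order $q-1$. For $N\ge3$ the second estimate in the proof,
applied to three solitons, shows that $K$ has an element of order greater than
$y$ with probability $O(q^\varepsilon/y)$.

\paragraph*{Examples.}

\emph{Three-soliton solutions.} For odd $q$ we have
$\rho_3(q)\le\frac78\cdot\frac34\cdot\frac12=\frac{21}{64}$. So at least
$43/64-o(1)$ of the choices of the $D_j$ and $E_j$ give a nonzero period,
whatever the phases. By Dirichlet's theorem there are primes $q$ with $q-1$
divisible by the first $k$ primes, for any $k$. Since $\sum1/\ell$ diverges,
$\rho_3(q)\to0$ along such a sequence. Over these fields \emph{almost every}
three-soliton solution has a travelling pattern.

One may prefer to disregard periods which merely shorten the edges of the cube.
If $K^0$ is the direct sum of its intersections with the axes, then modulo each
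prime $\ell\mid m$ the nonzero columns of the matrix are independent. For $N=3$
this has probability at most $1-\ell^{-1}+3\ell^{-3}$, independently for
different $\ell$. So along the same sequence of fields almost every solution has
a period which is not a sum of periods along the axes.

The three-soliton solution plotted in \cite{BN} has $q=17$, $g=3$,
$(A_1,A_2,A_3)=(7,4,3)$ and the pairs $(D_j,E_j)=(6,9),(12,14),(13,15)$. Its
wave vectors $(6,7,14)$, $(6,9,5)$, $(11,5,10)$ have odd determinant, so $K=0$.
If $D_3=13$ is changed to $16$, the third wave vector becomes $(8,10,9)$, and
the solution has the period $(1,-2,-4)$.

\emph{A solution which vanishes identically.} Let $r\ge11$ be an odd prime
power, $q=r^2$, $A_k\in\FF_r$ and $N=3(r+1)$. Choose distinct nonsquares
$b_1,b_2,b_3\in\FF_r$ and put $C(t)=\prod_{i=1}^3(t^{r+1}-b_i)$. This polynomial
has $N$ distinct roots $C_i$, all in $\FF_q\setminus\FF_r$. The other
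$r^2-r-N\ge2N$ elements of $\FF_q\setminus\FF_r$ fall into pairs $\{D,D^r\}$.
Take any $N$ of these as $(D_j,E_j)$. (Such pairs are the nodes of the
Ballico--Hefez curve \cite{HS}.) All parameters are distinct, as \cite{BN}
requires, and $\gamma_j=C(D_j)/C(E_j)=1$.

Each $x_j(e_k)=(D_j-A_k)^{r-1}$ has order dividing $r+1$. Given $n$, choose
$a\in\{0,\dots,r\}^3$ with $n+a\equiv0$ modulo $r+1$. Then $L_j(w_nw_a)=0$ for
all $j$, and $\deg w_a\le3r<N$. So $W(n;0)\ne0$, that is, $\tau(n)=0$ for every
$n$. Here $\Per\tau=G$, although $e_1\notin K$, and the solution does not depend
on which pairs were chosen. Thus the hypothesis of regularity cannot simply be
dropped from Theorem~\ref{th:rec}.

\emph{Solutions which agree on a smaller window.} Fix $N\ge3$, let $q$ be odd
and large, and take $E_j=2A_1-D_j$. Then $x_j(e_1)=-1$, so
$\tau(n+2e_1)=\tau(n)$. Each value $\tau(n)$ is a nonzero multilinear polynomial
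in the phases, and so vanishes for a proportion at most $N/(q-1)$ of them. Hence
there are $(1+o(1))\,q^{2N}/(2^NN!)$ sets of spectral data of this kind for
which $\tau$ has no zero on $\Omega_{4N+1}$.

Put $M=N-2$. The lower layer of $\Omega_M$ is determined by the $2M+1$ values
with $n_1\in\{0,1\}$. The row $n_2=0$ of the upper layer is determined by two
more values, and \eqref{eq:dKP} gives the remaining rows one after another. So
at most $q^{2M+3}=q^{2N-1}$ patterns occur on $\Omega_M$. For large $q$, two of
these solutions with different spectral data must agree there. The side $4N+1$
in Theorem~\ref{th:rec} therefore cannot be replaced by $N-2$.

\medskip
We have not found the least sufficient side within this range, nor shown that
$\Per\tau=K$ is typical when $N$ is comparable to $q$. For $N=o(q)$, however,
Lemma~\ref{lem:reg} and Theorem~\ref{th:rec} settle the question of hiding the
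parameters. For every choice of the $D_j$ and $E_j$, and all but a proportion
$O(N^2/q^2)$ of the phases, an observer of one window can recover the spectral
data in expected polynomial time. Any other value of the solution can then be
computed from the determinant \eqref{eq:Delta}. An encryption scheme which
exposes such a window therefore cannot rely on the secrecy of these data.

\end{document}
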